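# Small-time loops of hypoelliptic diffusions with arbitrary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann proved that rescaled small-time loops of a sub-Riemannian diffusion with horizontal drift converge weakly. We treat every smooth Hörmander diffusion, with arbitrary drift and no assumption at infinity. The loops have a non-degenerate scaling limit if and only if the nilpotent control system is controllable. In that case they converge in Wasserstein distance at the optimal rate $\sqrt t$, and their law has a complete asymptotic expansion. Otherwise $p_t(x,x)\le C\exp(-ct^{-1/(2\nu-1)})$, where the even integer $\nu$ is the first weight at which controllability fails. This exponent is optimal for every $\nu$.

## 1. Introduction

Let $X_0,\dots,X_m$ be smooth vector fields on a $d$-dimensional manifold $M$. Let $p_t$ be the heat kernel of
$$L=\tfrac12\sum_{i=1}^mX_i^2+X_0 .$$

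### Previous results

Habermann [H1, Theorem 1.1] proved that the rescaled loop of duration $t$ converges weakly, as $t\to0$, to the loop of the nilpotent approximation. She assumes that $X_1,\dots,X_m$ are bracket generating, and that $Lf=\frac12\operatorname{div}(a\nabla f)+a(\beta,\nabla f)$ with $a(\beta,\beta)$ bounded. The drift is then horizontal and disappears in the limit. No rate is given. In [H2] she set the goal of treating the weak Hörmander condition, and solved the Gaussian case (constant diffusivity and linear drift, with arbitrary endpoints). These are the strongest loop theorems I know of.

More is known about the number $p_t(x,x)$.

- Ben Arous [BA] and Léandre [Le] obtained its small-time expansion. Colin de Verdière, Hillairet and Trélat [CHT] extended it to a neighbourhood of the diagonal, when $X_1,\dots,X_m$ are bracket generating and $X_0$ is a smooth combination of the $X_i$ and $[X_i,X_j]$.
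- Paoli [P] found the leading term under the weak Hörmander condition, at a zero of the drift where the nilpotent approximation is controllable.
- Ben Arous and Léandre [BL] discovered that a drift can cause exponential decay. They proved this in examples and, under the strong Hörmander condition, when $X_0(x)$ is outside the span of the $X_i(x)$ and $[X_i,X_j](x)$. They also gave conditions under which all coefficients of the expansion vanish.
- Neel and Sacchelli [NS] proved localisation on incomplete manifolds under the strong Hörmander condition.

### Setting

Our only hypothesis is the weak (parabolic) Hörmander condition.

**(H)** At every point, $X_1,\dots,X_m$ and the brackets of $X_0,\dots,X_m$ of length at least two span the tangent space.

Let $\xi$ be the $L$-diffusion, killed at explosion. It has a smooth transition density $p_t(y,z)$ with respect to any smooth positive measure [IK]. Fix $x\in M$. If $p_t(x,x)>0$, the *loop of duration $t$* is the process $(\omega_s)_{s\in[0,1]}$ with finite-dimensional densities
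$$p_{ts_1}(x,y_1)\,p_{t(s_2-s_1)}(y_1,y_2)\cdots p_{t(1-s_k)}(y_k,x)\big/p_t(x,x).$$
Section 2 shows that it has continuous paths.

Give the index $0$ the weight $\|0\|=2$, and each index $i\ge1$ the weight $\|i\|=1$. The weight of a word $I$, or of a bracket, is the sum of the weights of its letters. Write $X_I$ for the product of vector fields along $I$. Let $C_n\subset T_xM$ be spanned by the brackets of weight at most $n$, and put
$$d_n=\dim C_n,\quad w_k=\min\{n:d_n\ge k\},\quad N=w_d,\quad Q=\sum_kw_k,\quad \delta_\lambda y=(\lambda^{w_k}y^k)_{k\le d}.$$

A chart $(U,\theta)$ with $\theta(x)=0$ is *adapted* if $C_n=\operatorname{span}(\partial_1,\dots,\partial_{d_n})$ for all $n$, and $X_I\theta^k(x)=0$ whenever $\|I\|<w_k$. By [BS, Corollary 3.1 and Theorem 3.1], adapted charts exist, and in any of them the limits
$$\hat X_i=\lim_{\varepsilon\to0}\varepsilon^{\|i\|}(\delta_{1/\varepsilon})_*X_i$$
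exist in $C^\infty_{\rm loc}(\mathbb R^d)$. Two consequences follow directly.

**(N1)** The component $\hat X_i^k$ is a homogeneous polynomial of weight $w_k-\|i\|$, and is zero if this number is negative. It depends only on coordinates of weight less than $w_k$. So these fields are complete and divergence free.

**(N2)** If $Z$ is a bracket of weight $n$ and $\hat Z$ is the same bracket of the $\hat X_i$, then $\hat Z(0)$ is the weight-$n$ part of $Z(x)$. Hence $\hat X_0,\dots,\hat X_m$ are bracket generating at $0$. Also $\hat X_Iy^k(0)=X_I\theta^k(x)$ when $\|I\|=w_k$.

Fix an adapted chart. After shrinking $U$, extend $\theta$ to a bounded smooth map $M\to\mathbb R^d$, and take the reference measure to be Lebesgue measure on $U$. Let $\mu_t$ be the law of the rescaled loop $\delta_{1/\sqrt t}\,\theta(\omega)$ on $\Omega=C([0,1],\mathbb R^d)$, which carries the supremum norm.

Let $\hat\xi$ be the diffusion started at $0$ with generator $\hat L=\frac12\sum\hat X_i^2+\hat X_0$. When they exist, $\hat p$ is its heat kernel and $\hat\mu$ is the law of its loop of duration $1$.

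By (N1), the first $d_n$ coordinates of
$$\dot y=\hat X_0(y)+\sum_{i\ge1}u_i\hat X_i(y),\qquad u\in\mathbb R^m,$$
form a closed control system $\Sigma_n$. Call it *controllable* if every point of $\mathbb R^{d_n}$ can be reached from $0$, in some positive time, with a piecewise constant control. Define
$$\nu=\inf\{n\ge1:\Sigma_n\text{ is not controllable}\}.$$
Thus $\nu=\infty$ if the full system $\Sigma_N$ is controllable, and $\nu\le N$ otherwise.

### Results

**Theorem 1 (criterion).** Under (H), the following are equivalent.

(a) $\nu=\infty$.

(b) $t^{Q/2}p_t(x,x)$ has a finite positive limit as $t\to0$.

(c) $\limsup_{t\to0}t^{-k}p_t(x,x)>0$ for some $k$.

(d) The loop exists for small $t$, it stays in $U$ with probability tending to $1$, and $\mu_t$ has a non-degenerate weak limit. Here *non-degenerate* means that the marginal at time $1/2$ is absolutely continuous with respect to both Lebesgue measure and the law of $\hat\xi_{1/2}$.

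The limits in (b) and (d) are $\hat p_1(0,0)$ and $\hat\mu$.

For a $C^k$ functional $\Phi:\Omega\to\mathbb R$ with Fréchet derivatives $\Phi^{(j)}$, put $\|\Phi\|_k=|\Phi(0)|+\sum_{j=1}^k\sup\|\Phi^{(j)}\|$.

**Theorem 2 (rate and expansion).** Suppose $\nu=\infty$. For small $t$, the $1$-Wasserstein distance on $\Omega$ satisfies
$$\mathcal W_1(\mu_t,\hat\mu)\le C\sqrt t .$$
There are linear functionals $\Lambda_0=\hat\mu,\Lambda_1,\Lambda_2,\dots$ such that, for every $k\ge1$ and every $\Phi$ with $\|\Phi\|_k<\infty$,
$$\Big|\mu_t(\Phi)-\sum_{j<k}t^{j/2}\Lambda_j(\Phi)\Big|\le C_k\|\Phi\|_k\,t^{k/2}.$$
They satisfy $\Lambda_j(\Phi\circ\delta_{-1})=(-1)^j\Lambda_j(\Phi)$. There is an operator with horizontal drift for which $\mathcal W_1(\mu_t,\hat\mu)\ge c\sqrt t$ in every adapted chart.

**Theorem 3 (gap).** Suppose $\nu<\infty$. Then $\nu$ is even, and
$$p_t(x,x)\le C\exp\big(-c\,t^{-1/(2\nu-1)}\big),\qquad 0<t\le1 .$$
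For every even $\nu\ge2$ there is an operator on $\mathbb R^3$, satisfying the strong Hörmander condition, for which a lower bound of the same form holds.

Lemma 6 shows that $\nu=\infty$ in each of the following cases.

1. $X_1,\dots,X_m$ are bracket generating, and near $x$ the drift is a smooth combination of the $X_i$ and $[X_i,X_j]$, $i,j\ge1$.
2. All weights $w_k$ are odd. This covers nonlinear Langevin equations $dq=v\,dt$, $dv=b(q,v)dt+\sigma(q,v)\circ dW$ with invertible $\sigma$, at $v=0$.

In [H1, Theorem 1.1] the drift is a smooth combination of $X_1,\dots,X_m$. Our weights and adapted charts then coincide with hers, and $\hat X_0=0$. So that theorem is contained in case 1.

Theorem 1.2 of [H1] asks only that $X_0$ lie pointwise in the span, and its proof uses $\hat X_0=0$. This need not hold: $X_1=\partial_a$, $X_2=a^2\partial_y$, $X_0=a\partial_y$ give $\hat X_0=X_0$. Our theorems cover this situation too.

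**What is new.** To my knowledge, the new results are the loop theorem for general drift with its converse, the rate and expansion on path space, and Theorem 3 for general $\nu$. The implication (a)⇒(b) is essentially known from [BL, P].

Florchinger and Léandre [FL] obtain diagonal estimates of the form $\exp(-|\log t|^\alpha)$, $\alpha>1$, for certain heat kernels; I know that paper only from its abstract. Theorems 1 and 3 show that this cannot be the true order for smooth coefficients satisfying (H).

The main new step is Proposition 7, which shows that the Brownian signature lies deep inside the attainable semigroup. Theorem 2 uses Watanabe's calculus [W], with a derivative in the scale parameter that keeps the endpoint fixed.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We write $\mathbb D^{k,p}$ and $\mathbb D^\infty$ for the Malliavin–Sobolev spaces, $D$ for the derivative, $D^*$ for its adjoint, and $\gamma(F)$ for the Malliavin matrix. We use three standard facts. In (T1) and (T2), $\eta$ is a diffusion on $\mathbb R^d$ with $C_b^\infty$ vector fields, and $t\le1$.

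**(T1)** For each $r>0$, $\mathbb P(\sup_{s\le t}|\eta_s-\eta_0|\ge r)\le Ce^{-c/t}$, uniformly in $\eta_0$.

**(T2)** [KS, Corollary 3.25] If (H) holds at each point of a compact set $K$, there is $\kappa$ such that $\|\det\gamma(\eta_t)^{-1}\|_p\le C_pt^{-\kappa}$ for all $p<\infty$ and $\eta_0\in K$.

**(T3)** [Nu, §2.1] Let $F\in\mathbb D^\infty(\mathbb R^d)$ have $\det\gamma(F)^{-1}$ in every $L^p$. For $Z\in\mathbb D^\infty$ there is a smooth function $q_Z$ with $\mathbb E[Z\phi(F)]=\int\phi\,q_Z$ for all test functions $\phi$, and $\|q_Z\|_{C_b^1}\le C(F)\|Z\|_{k,p}$. Here $k,p$ depend only on $d$. The constant $C(F)$ is bounded by a polynomial in finitely many Sobolev norms of $F$ and $L^q$ norms of $\det\gamma(F)^{-1}$.

### Localisation

Identify $U$ with $\theta(U)$, and let $B_r$ be the Euclidean ball about $0$. Choose compactly supported smooth fields $\bar X_i$ on $\mathbb R^d$ that equal $X_i$ near $\overline{B_{3r_0}}\subset U$. Let $\bar L$ and $\bar\xi$ be the corresponding operator and diffusion.

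By (T2) and (T3), for starting points $z\in\overline{B_{3r_0}}$ the variable $\bar\xi_t$ has a density $\bar p_t(z,\cdot)$ with Lipschitz constant at most $Ct^{-\kappa'}$. A $\Lambda$-Lipschitz density $q$ is at least $q(y)/2$ within distance $q(y)/(2\Lambda)$ of $y$. Therefore, for every $\rho>0$,
$$\bar p_t(z,y)\le C(\rho^{-d}+t^{-\kappa'})\,\mathbb P_z(|\bar\xi_t-y|<\rho)^{1/(d+1)}.\tag{1}$$

The next lemma is the classical excursion argument.

**Lemma 4.** Fix $r\le r_0$, and let $\eta$ be $\xi$ or $\bar\xi$. For every starting point, every $t\le1$ and every Borel set $A\subset B_r$,
$$\mathbb P\big(\eta_t\in A,\ \eta_s\notin B_{2r}\text{ for some }s\le t\big)\le Ce^{-c/t}|A|.$$

*Proof.* Let $\sigma_1$ be the hitting time of $\partial B_{2r}$. Let $\tau_j$ be the first visit to $\partial B_{3r}$ after $\sigma_j$, and $\sigma_{j+1}$ the first visit to $\partial B_{2r}$ after $\tau_j$. On the event in question, $\sigma_j\le t<\tau_j$ for some $j$. During $[\sigma_j,\tau_j]$ the process evolves as $\bar\xi$. By the strong Markov property, the probability is at most
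$$\sum_j\mathbb P(\sigma_j\le1)\ \sup_{z\in\partial B_{2r},\ s\le t}\mathbb P_z(\bar\xi_s\in A).$$
The supremum is at most $Ce^{-c/t}|A|$, by (1) with $\rho=r/2$ and (T1). Also by (T1), the conditional expectation of $e^{-(\tau_j-\sigma_j)}$ given the past at $\sigma_j$ is at most a constant $\lambda<1$. Thus $\mathbb P(\sigma_j\le1)\le e\lambda^{j-1}$, which is summable. ∎

Consequently, for $y\in B_r$,
$$p_t(z,y)\le Ce^{-c/t}\quad(z\notin B_{2r}),\qquad |p_t(z,y)-\bar p_t(z,y)|\le Ce^{-c/t}\quad(z\in B_{2r}).\tag{2}$$
In particular $p_t$ is bounded on $M\times B_r$, so the Chapman–Kolmogorov equation holds at every endpoint in $B_r$.

On each interval $[0,s]$ with $s<1$, weight the law of $\xi_{t\,\cdot}$ by $p_{t(1-s)}(\xi_{ts},x)/p_t(x,x)$. These laws are consistent, and they define the loop as a continuous process on $[0,1)$. By the strong Markov property and (2),
$$\mathbb P\big(\omega_u\notin B_{2r}\text{ for some }u\in[s,1)\big)\le Ce^{-c/(t(1-s))}\big/p_t(x,x).\tag{3}$$
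Since $r$ is arbitrary, $\omega_s\to x$ almost surely as $s\to1$.

### The rescaled diffusion

Let $W$ be a Brownian motion in $\mathbb R^m$. For $|\varepsilon|\le1$, solve
$$d\xi^\varepsilon_s=\varepsilon\sum_{i\ge1}\bar X_i(\xi^\varepsilon_s)\circ dW^i_s+\varepsilon^2\bar X_0(\xi_s^\varepsilon)\,ds,\qquad\xi_0^\varepsilon=0 .$$
This process has the law of $\bar\xi_{\varepsilon^2\cdot}$. Put $Y^\varepsilon=\delta_{1/\varepsilon}\xi^\varepsilon$ for $\varepsilon\ne0$. Let $Y^0=\hat\xi$, driven by the same $W$. Write $F^\varepsilon=Y_1^\varepsilon$.

**Lemma 5.** For $p\ge2$ and $s\le1$, with $C$ independent of $p$,
$$\|Y^{\varepsilon,k}_s-Y_s^{0,k}\|_p\le C|\varepsilon|\,p^{(w_k+1)/2}.$$

*Proof.* Put $W^0_s=s$, $\mathcal L_0=\bar L$, and $\mathcal L_i=\bar X_i$ for $i\ge1$. Itô's formula reads
$$f(\xi_s^\varepsilon)=f(0)+\sum_{i=0}^m\varepsilon^{\|i\|}\int_0^s\mathcal L_if(\xi^\varepsilon)\,dW^i .$$
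Apply it to $f=y^k$, and then repeatedly to each integrand $\mathcal L_Iy^k$ with $\|I\|\le w_k$.

Each $\mathcal L_I$ is a linear combination of products $\bar X_J$ with $\|J\|=\|I\|$. So the constants $\mathcal L_Iy^k(0)$ vanish for $\|I\|<w_k$. By (N2), those with $\|I\|=w_k$ equal the corresponding constants for $\hat L$. By (N1), the same expansion of $\hat\xi^k$ has no other terms.

Thus $\xi_s^{\varepsilon,k}-\varepsilon^{w_k}\hat\xi_s^k$ is a finite sum of iterated Itô integrals of bounded integrands. Each carries a factor $\varepsilon^{\|I\|}$ with $\|I\|\ge w_k+1$, and has at most $w_k+1$ integrations. The Burkholder–Davis–Gundy constant is $O(\sqrt p)$, so each integration costs at most a factor $C\sqrt p$. ∎

## 3. The attainable semigroup

Fix $n\ge2$. Let $\mathfrak g$ be the free Lie algebra on $e_0,\dots,e_m$, modulo brackets of weight greater than $n$. Let $G$ be its simply connected nilpotent group. The maps $e_i\mapsto\lambda^{\|i\|}e_i$, $\lambda\neq0$, define automorphisms $\delta_\lambda$ of $\mathfrak g$ and $G$. Fix a Euclidean norm on $\mathfrak g$ for which different weights are orthogonal.

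By (N1), $e_i\mapsto\hat X_i$ integrates to a volume-preserving right action of $G$ on $\mathbb R^{d_n}$. It satisfies $\delta_\lambda(y\cdot g)=\delta_\lambda y\cdot\delta_\lambda g$. The orbit map $\pi(g)=0\cdot g$ has constant rank, so it is a submersion by (N2).

Let $S$ be the semigroup generated by the elements $\exp(\tau(e_0+\sum u_ie_i))$ with $\tau>0$ and $u\in\mathbb R^m$. The *duration* of $g\in G$ is the $e_0$-coordinate of $\log g$. Controllability of $\Sigma_n$ means that $\pi(S)=\mathbb R^{d_n}$.

The generating directions span a Lie-generating subset of $\mathfrak g$. So the interior $S^\circ$ of $S$ is non-empty, by Krener's accessibility theorem [J, Chapter 3]. Both $S$ and $S^\circ$ are invariant under every $\delta_\lambda$, including $\delta_{-1}$. We also have the classical property
$$\bar S\,S^\circ\subset S^\circ,\qquad S^\circ\bar S\subset S^\circ .\tag{4}$$
Indeed, let $a\in\bar S$ and $o\in S^\circ$. Choose $a'\in S$ so close to $a$ that $a'^{-1}ao\in S^\circ$. Then $ao$ lies in the open set $a'S^\circ\subset S$. The other inclusion is symmetric.

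Let $g_s$ solve $dg=g\circ(e_0\,ds+\sum e_i\,dW^i)$, starting at the identity. This is the truncated signature of $(s,W_s)$, and $\pi(g_s)$ consists of the first $d_n$ coordinates of $\hat\xi_s$. Increments over disjoint intervals are independent, and $g_s^{-1}g_{s+\tau}$ has the law of $\delta_{\sqrt\tau}g_1$. By the Stroock–Varadhan support theorem (see [FV]), the support of $g_\tau$ is the closure of the set of elements of $S$ of duration $\tau$. By dilation, $S^\circ$ contains elements of duration $1$. Hence
$$g_\tau\in\bar S\ \text{ almost surely},\qquad\mathbb P(g_1\in S^\circ)>0 .\tag{5}$$

**Lemma 6.**

(i) $\Sigma_n$ is controllable if and only if $0\in\pi(S^\circ)$. In that case every point can also be steered to $0$.

(ii) If $\nu$ is finite, it is even. In cases 1 and 2 of the introduction, $\nu=\infty$.

(iii) If $X_0(x)\notin\operatorname{span}\{X_i(x),[X_i,X_j](x):i,j\ge1\}$, then $\nu=2$ and the law of $\hat\xi_{1/2}$ is singular. Otherwise $\hat L$ satisfies (H).

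(iv) If $\nu=\infty$, then $\hat L$ satisfies (H) and $\hat p_1(0,0)>0$.

*Proof.* (i) If $0\in\pi(S^\circ)$, then $\pi(S^\circ)$ and $\pi((S^\circ)^{-1})$ are dilation-invariant open sets containing $0$. So both equal $\mathbb R^{d_n}$. Conversely, suppose merely that $\pi(\bar S)=\mathbb R^{d_n}$. Take $o\in S^\circ$, and $a\in\bar S$ with $0\cdot a=0\cdot o^{-1}$. Then $ao\in S^\circ$ and $\pi(ao)=0$.

(ii) We use the sign symmetry familiar from Sussmann's work [Su]. The system $\Sigma_1$ is clearly controllable. Let $n\ge3$ be odd, with $\Sigma_{n-1}$ controllable. Take $o\in S^\circ$. Choose $a\in S$ such that $0\cdot a$ and $0\cdot o^{-1}$ agree in all coordinates of weight less than $n$. Then $g=ao\in S^\circ$, and $z=\pi(g)$ has only coordinates of weight $n$.

The element $g'=\delta_{-1}g\in S^\circ$ satisfies $\pi(g')=-z$. Translation by $z$ commutes with the action, by (N1). So $\pi(gg')=z\cdot g'=0$, and $\Sigma_n$ is controllable. Thus $\nu$ is not odd.

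In case 2, $\Sigma_n=\Sigma_{n-1}$ for even $n$, so $\nu=\infty$. In case 1, each $C_n$ is spanned by brackets not involving $X_0$. So $\hat X_1,\dots,\hat X_m$ are bracket generating at $0$, and by dilation everywhere. The semigroup $\bar S$ contains $\exp(\lambda e_i)$ for all $\lambda\in\mathbb R$ and $i\ge1$. Chow's theorem gives $\pi(\bar S)=\mathbb R^{d_n}$, which suffices by the proof of (i).

(iii) If $X_0(x)$ is in the span, then $\hat X_0(0)$ is a combination of the $[\hat X_i,\hat X_j](0)$. By (N2), $\hat L$ satisfies (H) at $0$, and by dilation everywhere.

If not, there is a linear function $\ell$ of the weight-two coordinates with $\hat X_0\ell=1$ and $[\hat X_i,\hat X_j]\ell=0$ for $i,j\ge1$. The functions $\ell_j=\hat X_j\ell$ are linear forms on $\mathbb R^{d_1}$. The vectors $v_i=\hat X_i(0)$ span $\mathbb R^{d_1}$, and $\ell_j(v_i)=\ell_i(v_j)$. Hence there is a symmetric bilinear form $b$ on $\mathbb R^{d_1}$ with $b(\cdot,v_j)=\ell_j$.

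The polynomial $f=\ell-\frac12b(y,y)$ satisfies $\hat X_0f=1$ and $\hat X_jf=0$ for $j\ge1$. So the non-empty set $\{f<0\}$ is unreachable, and $\nu=2$. Moreover $\hat\xi_{1/2}$ lies in the null set $\{f=1/2\}$.

(iv) By (iii), $\hat L$ satisfies (H). Take $n\ge N$ and a point $z$ with $\hat p_1(0,z)>0$. By (i), $z\cdot a=0$ for some $a\in S$, of duration $\tau$ say. The action preserves volume, so for almost every $y$,
$$\hat p_{1+\tau}(0,y)=\mathbb E\,\hat p_1(0,y\cdot g_\tau^{-1}).$$
By continuity and Fatou's lemma, the inequality $\ge$ holds at $y=0$. There the right side is positive, since $a$ is in the support of $g_\tau$. Scaling gives $\hat p_1(0,0)>0$. ∎

## 4. The upper bound in Theorem 3

**Proposition 7.** There are constants $c_1,c,C>0$ such that, for every integer $R^2\ge2$, with probability at least $1-Ce^{-cR^2}$,
$$g_1\exp(\delta_Ru)\in S^\circ\qquad\text{for all }u\in\mathfrak g\text{ with }|u|\le c_1R^{2-2n}.$$

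*Proof.* We cut the path into $R^2$ pieces and share the perturbation among the pieces that lie well inside $S$.

By (5), there is a compact set $\mathcal K\subset S^\circ$ with $\mathbb P(g_1\in\mathcal K)=2\rho>0$. Choose $r>0$ such that $\mathcal K\exp(v)\subset S^\circ$ whenever $|v|\le r$. Put $K=R^2$ and
$$a_j=g_{(j-1)/K}^{-1}\,g_{j/K},\qquad b_j=g_{j/K}^{-1}\,g_1 .$$
Call $j\in\{1,\dots,K\}$ *good* if $\delta_Ra_j\in\mathcal K$. These events are independent and have probability $2\rho$. By Hoeffding's inequality, the number $J$ of good indices is at least $\rho K$, except with probability $e^{-cK}$.

For $s\le1$, the weight-$l$ component of $\log g_s$ lies in the sum of the Wiener chaoses of order at most $l$, and has bounded $L^2$ norm. By hypercontractivity its $L^p$ norm is at most $Cp^{l/2}$. Markov's inequality with $p=K$ gives a constant $C_1$ such that
$$|\log\delta_{1/R}b_j|\le C_1\quad\text{for all }j,$$
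except with probability $Ke^{-K}$. We work outside these two exceptional events.

Put $\lambda_j=1/J$ for good $j$, and $\lambda_j=0$ otherwise. Let $v=\delta_Ru$ and $v_j=\lambda_j\operatorname{Ad}_{b_j}v$. Then $a_j\exp(v_j)=b_{j-1}\exp(\lambda_jv)\,b_j^{-1}$, so the following product telescopes:
$$a_1e^{v_1}\,a_2e^{v_2}\cdots a_Ke^{v_K}=g_1e^{v}.\tag{6}$$
For good $j$,
$$|\delta_Rv_j|=\frac1J\big|\delta_{R^2}\operatorname{Ad}_{\delta_{1/R}b_j}u\big|\le\frac{C_2R^{2n}}{\rho R^2}\,|u|\le r,$$
provided $c_1\le\rho r/C_2$. Hence $\delta_R(a_je^{v_j})\in S^\circ$, and so $a_je^{v_j}\in S^\circ$. Every other factor in (6) equals $a_j\in\bar S$. By (4), the product lies in $S^\circ$. ∎

**Corollary 8.** If $\Sigma_n$ is not controllable, there is $c_0>0$ such that
$$\mathbb P\big(|\delta_{1/R}\pi(g_1)|\le c_0R^{2-2n}\big)\le Ce^{-cR^2}.$$

*Proof.* Since $\pi$ is a submersion, every small $z$ can be written as $0\cdot\exp(-u)$ with $|u|\le C|z|$. On the event in question, apply this to $z=\delta_{1/R}\pi(g_1)$. For small $c_0$ we get $|u|\le c_1R^{2-2n}$ and
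$$\pi\big(g_1\exp(\delta_Ru)\big)=\delta_R(z\cdot\exp u)=0 .$$
But $0\notin\pi(S^\circ)$ by Lemma 6(i). So the event is contained in the exceptional event of Proposition 7. ∎

*Proof of the upper bound.* Take $n=\nu$, which is even by Lemma 6, and let $\varepsilon=\sqrt t$ be small. Lemma 5 and Markov's inequality with $p=R^2$ give a constant $C_3\ge1$ such that
$$\mathbb P\big(|\delta_{1/R}(F^\varepsilon-F^0)|>C_3\varepsilon R\big)\le e^{-R^2}.\tag{7}$$
Let $R^2$ be the largest integer with $2C_3\varepsilon R\le c_0R^{2-2\nu}$. Then $R^2\ge c\,t^{-1/(2\nu-1)}$.

Suppose $|\xi_1^\varepsilon|<\varepsilon^{N+1}$. Then $|\delta_{1/R}F^\varepsilon|\le\varepsilon$. Outside the event in (7), it follows that
$$|\delta_{1/R}\pi(g_1)|\le|\delta_{1/R}F^0|\le2C_3\varepsilon R\le c_0R^{2-2\nu}.$$
Corollary 8 therefore gives $\mathbb P_0(|\bar\xi_t|<\varepsilon^{N+1})\le Ce^{-cR^2}$. Now apply (1) with $\rho=\varepsilon^{N+1}$, and then (2). Powers of $t$ are absorbed by decreasing $c$, and times bounded away from $0$ by increasing $C$. ∎

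## 5. The rate and the expansion

In this section we assume that $\hat L$ satisfies (H). By Lemma 6, this holds when $\nu=\infty$.

Let $\mathscr S$ be the algebra of families $(Z^\varepsilon)_{|\varepsilon|\le1}$ that are $C^\infty$ in $\varepsilon$ with values in every $\mathbb D^{k,p}$. We use the same symbol for vector-valued families. Let $\mathscr P$ be the set of families of $\mathbb R^d$-valued processes with $Z_0=0$, $Z_s\in\mathscr S$, and
$$\|\partial_\varepsilon^j(Z_s^\varepsilon-Z^\varepsilon_{s'})\|_{k,p}\le C_{j,k,p}|s-s'|^{1/2}\qquad\text{for all }j,k,p .$$

**Lemma 9.** We have $Y\in\mathscr P$. Moreover, $\Delta_\varepsilon=\det\gamma(F^\varepsilon)$ satisfies $\sup_{|\varepsilon|\le1}\|\Delta_\varepsilon^{-1}\|_p<\infty$ for all $p<\infty$.

*Proof.* The usual moment estimates for equations with $C_b^\infty$ coefficients depending smoothly on a parameter give $(\xi^\varepsilon)\in\mathscr P$; see [W] and [Nu, §2.2]. By Lemma 5, the $\varepsilon$-derivatives of $\xi^{\varepsilon,k}_s$ of order less than $w=w_k$ vanish at $0$. Hence
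$$Y_s^{\varepsilon,k}=\int_0^1\frac{(1-u)^{w-1}}{(w-1)!}\,(\partial_\varepsilon^w\xi_s^{k})^{u\varepsilon}\,du ,$$
and $Y\in\mathscr P$.

Next, cut off the fields $\hat X_i$ outside the unit ball. By (T1), the resulting diffusion agrees with $\hat\xi$ up to time $t$, except with probability $Ce^{-c/t}$. Where they agree, so do their Malliavin matrices, since $D$ is local. By scaling, $\det\gamma(\hat\xi_t)$ has the law of $t^Q\Delta_0$. So (T2) gives
$$\mathbb P(\Delta_0\le t^{\kappa+1})\le Ce^{-c/t}+C_pt^p\quad\text{for all }p .$$
Thus $\Delta_0^{-1}$ lies in every $L^p$.

We finish as in [H1]. Since $\|\Delta_\varepsilon-\Delta_0\|_p\le C_p|\varepsilon|$ for all $p$, the event $E=\{\Delta_\varepsilon<\Delta_0/2\}$ has probability $O(|\varepsilon|^q)$ for every $q$. For $\varepsilon\ne0$ we have $\Delta_\varepsilon\ge\det\gamma(\xi_1^\varepsilon)$. Applying (T2) to $\bar\xi$ and using Hölder's inequality,
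$$\|\Delta_\varepsilon^{-1}\|_p\le2\|\Delta_0^{-1}\|_p+C_{2p}|\varepsilon|^{-2\kappa}\,\mathbb P(E)^{1/(2p)}.$$
The right side is bounded. ∎

Let $q_Z(\varepsilon,\cdot)$ be the function in (T3) for $F=F^\varepsilon$. Let $\phi_\eta$ be a smooth, non-negative, radial approximate identity supported in $B_\eta$. Put
$$\langle Z\rangle_\varepsilon=q_Z(\varepsilon,0)=\lim_{\eta\to0}\mathbb E[Z\phi_\eta(F^\varepsilon)].$$
This is a positive linear functional on $\mathbb D^\infty$. By Lemma 9, $\sup_y|q_Z(\varepsilon,y)|\le C\|Z\|_{k,p}$ uniformly in $\varepsilon$.

### Differentiating with the endpoint fixed

By Lemma 9, $\gamma(F)^{-1}\in\mathscr S$. Define
$$h=\sum_{a,b}\partial_\varepsilon F^a\,\big(\gamma(F)^{-1}\big)_{ab}\,DF^b,\qquad TZ=\partial_\varepsilon Z-(DZ,h),\qquad AZ=TZ+Z\,D^*h ,$$
where $(\cdot,\cdot)$ is the Cameron–Martin inner product. The operator $T$ obeys the product and chain rules, preserves $\mathscr S$ and $\mathscr P$, and satisfies $TF=0$.

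For $Z\in\mathscr S$ and a test function $\phi$, the duality between $D$ and $D^*$ gives
$$\frac d{d\varepsilon}\mathbb E[Z\phi(F)]=\mathbb E\big[T(Z\phi(F))\big]+\mathbb E\big[Z\phi(F)\,D^*h\big]=\mathbb E[(AZ)\,\phi(F)].$$
Therefore, for every $y$,
$$q_Z(\varepsilon',y)-q_Z(\varepsilon,y)=\int_\varepsilon^{\varepsilon'}q_{AZ}(u,y)\,du .\tag{8}$$
By iteration, $\langle Z\rangle_\varepsilon$ is smooth in $\varepsilon$, and its $k$-th derivative is $\langle A^kZ\rangle_\varepsilon$.

### A smooth majorant for the supremum norm

For $Z\in\mathscr P$, put
$$\Theta(Z)=1+C\sum_{j\ge0}2^{j/2}\sum_{0\le i<2^j}|Z_{(i+1)2^{-j}}-Z_{i2^{-j}}|^4 .$$
The $j$-th term is $O(2^{-j/2})$ in every $\mathbb D^{k,p}$. So $\Theta(Z)$ is bounded in every $\mathbb D^{k,p}$, uniformly in $\varepsilon$. For dyadic $s$, $|Z_s|$ is at most the sum over $j$ of the largest increment at level $j$. By Hölder's inequality, for a suitable absolute constant $C$,
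$$1+|Z_s|^4\le\Theta(Z)\qquad\text{for all dyadic }s.\tag{9}$$

Consider the finite measures $\mathbb E[\phi_\eta(F^\varepsilon);\,Y^\varepsilon\in\cdot\,]$ on $\Omega$. They are tight by Kolmogorov's criterion, because
$$\mathbb E\big[|Y_s^\varepsilon-Y^\varepsilon_{s'}|^4\phi_\eta(F^\varepsilon)\big]\le C|s-s'|^2 .$$
By (9), their masses and the fourth moments of the supremum norm are bounded. Call a functional *elementary* if it is a smooth function of finitely many dyadic coordinates, with bounded derivatives of all positive orders. Integrals of elementary functionals converge as $\eta\to0$. So the measures converge weakly to a measure $m_\varepsilon$, and
$$m_\varepsilon(\Phi)=\langle\Phi(Y^\varepsilon)\rangle_\varepsilon\quad\text{for elementary }\Phi .$$

**Proposition 10.** If $\|\Phi\|_k<\infty$, then $\varepsilon\mapsto m_\varepsilon(\Phi)$ belongs to $C^{k-1,1}([-1,1])$, with norm at most $C_k\|\Phi\|_k$. For $k=1$ it suffices that $\Phi$ be Lipschitz, with $|\Phi(0)|+\operatorname{Lip}\Phi$ in place of $\|\Phi\|_1$.

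*Proof.* First let $\Phi$ be elementary. By the product and chain rules, for $l\le k$ the variable $A^l(\Phi(Y))$ is a finite sum of terms
$$V\cdot\Phi^{(j)}(Y)[T^{a_1}Y,\dots,T^{a_j}Y],\qquad0\le j\le l .$$
The coefficients $V\in\mathscr S$ and the list of terms do not depend on $\Phi$. By (9), each term is bounded in absolute value by
$$\|\Phi\|_k\,(1+V^2)\,\Theta(Y)\prod_{i=1}^j\Theta(T^{a_i}Y).$$
Positivity and boundedness of $\langle\cdot\rangle_\varepsilon$ give $|\partial_\varepsilon^lm_\varepsilon(\Phi)|\le C_k\|\Phi\|_k$. The constant does not depend on the number of coordinates that $\Phi$ involves.

For general $\Phi$, let $\Pi_i$ be piecewise linear interpolation at dyadic level $i$. It is a linear contraction of $\Omega$. Mollify $\Phi$ on the finite-dimensional range of $\Pi_i$ at radius $1/i$, and compose with $\Pi_i$. This gives elementary functionals $\Phi_i\to\Phi$ pointwise, with $\|\Phi_i\|_k\le2\|\Phi\|_k$. By dominated convergence, $m_\varepsilon(\Phi_i)\to m_\varepsilon(\Phi)$ for each $\varepsilon$. The Arzelà–Ascoli theorem gives the claim. The same approximation works for Lipschitz $\Phi$. ∎

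### Proof of the estimates in Theorem 2

Let $\nu=\infty$ and $\varepsilon=\sqrt t$. We have $m_\varepsilon(1)=\varepsilon^Q\bar p_t(0,0)$, and $m_0(1)=\hat p_1(0,0)>0$ by Lemma 6. With (2), this gives
$$t^{Q/2}p_t(x,x)\to\hat p_1(0,0)>0 .\tag{10}$$

Let $\Phi$ be bounded and continuous, and depend on finitely many times less than $1$. By the Markov property and dominated convergence,
$$\varepsilon^Qp_t(x,x)\,\mu_t(\Phi)=\lim_{\eta\to0}\mathbb E\big[\Phi(\delta_{1/\varepsilon}\theta(\xi_{t\,\cdot}))\,\phi_\eta(\delta_{1/\varepsilon}\xi_t);\ \xi_t\in B_{r_0}\big].$$
The same argument for $\hat\xi$ shows that $m_0=\hat p_1(0,0)\hat\mu$.

Compare the displayed expectation with the one defining $m_\varepsilon(\Phi)$. Paths that stay in $B_{2r_0}$ contribute equally to both. By Lemma 4, the other paths contribute at most $Ce^{-c/t}\sup|\Phi|$ to each. Such functionals determine the total variation norm, so
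$$\big\|\varepsilon^Qp_t(x,x)\,\mu_t-m_\varepsilon\big\|_{\rm TV}\le Ce^{-c/t}.$$
Both measures are carried by paths of norm at most $C\varepsilon^{-N}$. Hence, for Lipschitz $\Phi$ and small $t$,
$$\Big|\mu_t(\Phi)-\frac{m_\varepsilon(\Phi)}{m_\varepsilon(1)}\Big|\le Ce^{-c/t}\big(|\Phi(0)|+\operatorname{Lip}\Phi\big).$$

Define $\Lambda_j(\Phi)$ as the $j$-th Taylor coefficient of $m_\varepsilon(\Phi)/m_\varepsilon(1)$ at $\varepsilon=0$. Proposition 10 gives the expansion. Its Lipschitz case, with Kantorovich–Rubinstein duality, gives the Wasserstein bound.

Finally, replacing $W$ by $-W$ shows that $Y^{-\varepsilon}$ has the law of $\delta_{-1}Y^\varepsilon$. So $m_{-\varepsilon}(\Phi)=m_\varepsilon(\Phi\circ\delta_{-1})$, which gives the parity relation. ∎

## 6. Proof of Theorem 1

Assume (a). Then (10) is (b). By (3) with $s=0$, the loop stays in $U$ with probability tending to $1$. By Theorem 2, $\mu_t\to\hat\mu$. The marginal of $\hat\mu$ at time $1/2$ has density $\hat p_{1/2}(0,y)\hat p_{1/2}(y,0)/\hat p_1(0,0)$, so (d) holds.

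Clearly (b) implies (c), and (c) implies (a) by Section 4. It remains to show that (d) implies (c).

Assume (d). Then the law of $\hat\xi_{1/2}$ is not singular, so $\hat L$ satisfies (H) by Lemma 6(iii). By (8) with $Z=1$, the density of $F^\varepsilon$ converges uniformly to $\hat p_1(0,\cdot)$. By (2) and scaling, for each $s>0$,
$$t^{Q/2}p_{st}(x,\delta_{\sqrt t}\,y)\to\hat p_s(0,y)\quad\text{locally uniformly in }y.\tag{11}$$

The limiting marginal at time $1/2$ is carried by the open set $\{\hat p_{1/2}(0,\cdot)>0\}$. Choose an open set $V$, relatively compact in this set, with limiting mass greater than $1/2$. By continuity, there is $s<1/2$ with $\hat p_s(0,\cdot)>0$ on $\bar V$. By (11), for small $t$,
$$p_{t/2}(x,z)\le Cp_{st}(x,z)\qquad\text{for }z\in\delta_{\sqrt t}V .$$
Also, for small $t$, the midpoint of the loop lies in $\delta_{\sqrt t}V\subset U$ with probability at least $1/2$. Thus, with $\lambda=s+\frac12<1$,
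$$\tfrac12p_t(x,x)\le\int_{\delta_{\sqrt t}V}p_{t/2}(x,z)\,p_{t/2}(z,x)\,dz\le C\,p_{\lambda t}(x,x).$$
Iterating from a small $t_0$ gives $p_{\lambda^jt_0}(x,x)\ge(2C)^{-j}p_{t_0}(x,x)$ for all $j$. This is a polynomial lower bound along a sequence, so (c) holds. ∎

## 7. Optimality

### The exponent in Theorem 3

For even $n\ge2$, consider at the origin of $\mathbb R^3$ the fields
$$X_1=\partial_a,\qquad X_2=\partial_b,\qquad X_3=b^n\partial_y,\qquad X_0=a^{n-2}\partial_y .$$
This is a variant of the planar examples of [BL]. The fields $X_1,X_2,X_3$ are bracket generating. The coordinates are adapted, with weights $(1,1,n)$, and $\hat X_3=0$, $\hat X_0=X_0$. The system $\Sigma_{n-1}$ is controllable, while $\dot y\ge0$ in $\Sigma_n$. So $\nu=n$.

Given the first two coordinate processes, the third is Gaussian. Let $\alpha,\beta$ be independent standard Brownian bridges, and put $I=\int_0^1\alpha^{n-2}$ and $V=\int_0^1\beta^{2n}$. Conditioning and scaling, with Fatou's lemma at the endpoint, give
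$$p_t(0,0)\ge(2\pi)^{-3/2}\,t^{-(n+3)/2}\ \mathbb E\Big[V^{-1/2}\exp\Big(-\frac{I^2}{2tV}\Big)\Big].$$

Take $R=t^{-1/(4n-2)}$, and consider the event
$$\sup_s|\alpha_s|\le1/R,\qquad\sup_s|\beta_s-R\sin\pi s|\le1 .$$
By the Brownian small-ball estimate and the Cameron–Martin theorem, it has probability at least $e^{-CR^2}$. On it, for large $R$, we have $0\le I\le R^{2-n}$ and $cR^{2n}\le V\le CR^{2n}$. So $I^2/(tV)\le CR^{4-4n}/t=CR^2$. Hence, for small $t$,
$$p_t(0,0)\ge\exp\big(-Ct^{-1/(2n-1)}\big).$$
This completes the proof of Theorem 3. ∎

### The rate in Theorem 2

At the origin of $\mathbb R^2$, take $X_1=\partial_a$ and $X_0=X_2=a\partial_y$. The coordinates are adapted, the weights are $(1,2)$, and $\nu=\infty$. We show that the loop fails to be time-reversible at order $\sqrt t$.

Let $\alpha$ be a Brownian bridge, and put
$$I_s=\int_0^s\alpha,\qquad V_s=\int_0^s\alpha^2,\qquad H_s=I_s-I_1V_s/V_1 .$$
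The first coordinate of the rescaled loop is $\alpha$, reweighted by a constant times $V_1^{-1/2}e^{-tI_1^2/(2V_1)}$. Given $\alpha$, the second coordinate at time $s$ is $\zeta_s+\sqrt t\,H_s$, where $\zeta_s$ is centred Gaussian with variance $V_s(V_1-V_s)/V_1$.

Time reversal of $\alpha$ preserves the weight, exchanges the variances at times $s$ and $1-s$, and turns $H_s$ into $-H_{1-s}$. So $\hat\mu$ has equal marginals at these two times. On the other hand, for $f\in C_c^\infty(\mathbb R^2)$,
$$\lim_{t\to0}t^{-1/2}\mu_t\big(f(\omega_s)-f(\omega_{1-s})\big)=\frac{2\,\mathbb E[V_1^{-1/2}H_s\,\partial_yf(\alpha_s,\zeta_s)]}{\mathbb E[V_1^{-1/2}]}.\tag{12}$$

The variable $V_1^{-1}$ has all moments. As $s\to0$, the process $(s^{-1/2}\alpha_{su})_{u\le1}$ converges, jointly with $\alpha$, to a Brownian motion independent of $\alpha$. Also $\alpha_sV_s=O(s^{5/2})$ in every $L^p$. Therefore
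$$\mathbb E[V_1^{-1/2}\alpha_sH_s]\sim\tfrac12s^2\,\mathbb E[V_1^{-1/2}].$$
Fix a small $s$, and let $f$ be a sufficiently wide cutoff of the function $ay$. Then (12) is non-zero, so $\mathcal W_1(\mu_t,\hat\mu)\ge c\sqrt t$.

Any other adapted chart $\theta$ has $\partial_a\theta^2(0)=0$. So the maps $\psi_t=\delta_{1/\sqrt t}\circ\theta\circ\delta_{\sqrt t}$ converge in $C^1_{\rm loc}$ to a diffeomorphism of the form $(a,y)\mapsto(c_1a,\,c_2y+c_3a^2)$. For small $t$, the functions $f\circ\psi_t^{-1}$, extended by zero, are uniformly Lipschitz. Testing against them gives the same lower bound in that chart. This completes the proof of Theorem 2. ∎

## References

[BA] G. Ben Arous, *Développement asymptotique du noyau de la chaleur hypoelliptique sur la diagonale*, Ann. Inst. Fourier 39 (1989), 73–99.

[BL] G. Ben Arous and R. Léandre, *Décroissance exponentielle du noyau de la chaleur sur la diagonale I, II*, Probab. Theory Related Fields 90 (1991), 175–202 and 377–402.

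[BS] R. M. Bianchini and G. Stefani, *Graded approximations and controllability along a trajectory*, SIAM J. Control Optim. 28 (1990), 903–924.

[CHT] Y. Colin de Verdière, L. Hillairet and E. Trélat, *Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results*, Ann. H. Lebesgue 4 (2021), 897–971.

[FL] P. Florchinger and R. Léandre, *Décroissance non exponentielle du noyau de la chaleur*, Probab. Theory Related Fields 95 (1993), 237–262.

[FV] P. Friz and N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[H1] K. Habermann, *Small-time fluctuations for sub-Riemannian diffusion loops*, arXiv:1606.00422.

[H2] K. Habermann, *Small-time fluctuations for the bridge in a model class of hypoelliptic diffusions of weak Hörmander type*, arXiv:1808.04350.

[IK] K. Ichihara and H. Kunita, *A classification of the second order degenerate elliptic operators and its probabilistic characterization*, Z. Wahrsch. Verw. Gebiete 30 (1974), 235–254.

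[J] V. Jurdjevic, *Geometric Control Theory*, Cambridge University Press, 1997.

[KS] S. Kusuoka and D. Stroock, *Applications of the Malliavin calculus, Part II*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1–76.

[Le] R. Léandre, *Développement asymptotique de la densité d'une diffusion dégénérée*, Forum Math. 4 (1992), 45–75.

[NS] R. W. Neel and L. Sacchelli, *Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges*, arXiv:2012.12888.

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[P] E. Paoli, *Small time asymptotic on the diagonal for Hörmander's type hypoelliptic operators*, arXiv:1502.06361.

[Su] H. J. Sussmann, *A general theorem on local controllability*, SIAM J. Control Optim. 25 (1987), 158–194.

[W] S. Watanabe, *Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels*, Ann. Probab. 15 (1987), 1–39.
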